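\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ll}{\widehat{\mathbb{L}}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cG}{\,\mathcal{G}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vb}{\bar v}

\title{Symmetric Lie models of cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buijs, F\'elix, Murillo and Tanr\'e built a symmetric Lie model of the triangle from an
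invariant Maurer--Cartan element of its boundary, and asked whether such elements exist for
all finite graphs. We attach a canonical one to every finite connected graph and parametrise
the others. We then give an explicit Lie model of any regular CW complex in which each cell is
based at its barycentre and all the automorphisms act. It is unique up to equivariant
isomorphism. Finally, we determine when an invariant element can be reached from a vertex with
finitely many Baker--Campbell--Hausdorff products and rational multiples. For the $k$-gon this
happens exactly when $k$ is a power of $2$; for a simplex of dimension at least $2$ it never does.
\end{abstract}

\maketitle

\section*{Introduction}

Quillen's Lie models \cite{Q} describe simply connected spaces up to rational homotopy. If one
allows complete Lie algebras and generators of degree $-1$, a model can be assembled cell by
cell over any regular CW complex, as D.~Sullivan showed in the appendix of \cite{TZ}. The
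vertices become Maurer--Cartan elements and the edges become gauge transformations. The model
of the interval, due to R.~Lawrence and D.~Sullivan \cite{LS}, is symmetric, is given by a
closed formula, and is functorial for subdivisions. This paper examines how much of this
survives in higher dimensions.

\medskip
Symmetric models of all the simplices are constructed in \cite{Sim}; see also
\cite[Chapter~6]{Book}, which discusses their symmetric Maurer--Cartan elements. A more
demanding problem is to find symmetric models in which each cell $e$ has a differential
\[
de=\Phi_e-[\Omega_e,e],
\]
where $\Phi_e$ and the base point $\Omega_e$ lie in the model of the boundary. The base point
must then be invariant under the symmetries of the cell. This was solved for the bigon in
\cite{GGL}, and for the triangle by U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e \cite{Tri}
and by I.~Griniasty and R.~Lawrence \cite{GL1}. Both papers produce invariant base points for
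all circuits, and \cite{Tri} ends by asking for the same in any finite graph. In dimension~$3$,
Griniasty and Lawrence \cite{GL2} use the universal averages of \cite{LSi} to obtain explicit
models of banana-shaped cells and of the cube, invariant under the symmetries fixing two
antipodal vertices. They expect based models to exist in higher dimensions. For finite groups,
invariant Maurer--Cartan elements are related to homotopy fixed points in \cite{MW}.

\medskip
In Section~\ref{sec:graph}, we answer the question of \cite{Tri}. Every finite connected graph
has a canonical invariant Maurer--Cartan element, its barycentre, and the invariant elements in
its gauge class are parametrised by a vector space (Theorem~\ref{thm:graph}). We deduce an
existence criterion for arbitrary complexes and arbitrary groups.

\medskip
In Section~\ref{sec:cells}, we extend the symmetric model of the triangle to every regular CW
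complex, and so to the simplices, cubes and polytopes of all dimensions with their full symmetry
groups (Theorem~\ref{thm:cells}). The differential of a cell is an explicit series in the
differential of its boundary, and the model is unique up to equivariant isomorphism
(Theorem~\ref{thm:unique}). The method is Kuranishi's gauge fixing \cite{Ku}, applied first to
the vertices and then to the other cells.

\medskip
The last two sections show that the other features of the interval are lost in dimension~$2$.
Equivariant subdivision maps exist, but they cannot be made functorial
(Proposition~\ref{prop:nogo}). The centre of the bigon is a finite expression in
Baker--Campbell--Hausdorff products and rational multiples, whereas the known constructions for
the triangle are infinite. We prove that this is unavoidable. A group of automorphisms of a
finite connected graph fixes a point given by such an expression if and only if it stabilises a
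non-empty connected subgraph on which it acts through a $2$-group (Theorem~\ref{thm:finite}). The proof
uses a theorem of A.~Jaikin-Zapirain \cite{JZ} on free $\Q$-groups.

\medskip
The ground field is $\Q$ and differentials have degree $-1$. We write $\LL(V)$ for the free
graded Lie algebra on $V$, $\Ll(V)$ for its completion with respect to bracket length, and $w_m$
for the component of length $m$ of an element $w$. A cdgl is such a completion with a
differential $d$. We always decompose $d=\partial+\delta$, where $\partial$ preserves the length
and $\delta$ increases it. Morphisms and derivations are continuous.

\section{Background}\label{sec:back}

Let $L$ be a cdgl. The Baker--Campbell--Hausdorff product $x*y=\log(e^xe^y)$ makes $L_0$ a
group, in which the $n$-th power of $x$ is $nx$. An element $a\in L_{-1}$ is a
\emph{Maurer--Cartan element}, or MC element, if $da+\frac12[a,a]=0$; then $d_a=d+\ad_a$ is a
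differential. The group $L_0$ acts on the MC elements by the \emph{gauge action}
\cite{LS,Book},
\[
x\cG a=a-\frac{e^{\ad_x}-1}{\ad_x}(d_ax).
\]
Thus the stabiliser of $a$ is the Lie algebra $L_0\cap\ker d_a$. If $x-y$ has length at least
$m$, then
\begin{equation}\label{eq:leading}
x\cG a-y\cG a\equiv-\partial(x-y)\quad\text{modulo length}>m.
\end{equation}

The \emph{LS-interval} \cite{LS} is generated by two MC elements $a,b$ and an element $x$ of
degree $0$, with
\begin{equation}\label{eq:LS}
dx=[x,b]+\frac{\ad_x}{e^{\ad_x}-1}(b-a).
\end{equation}
This equation is equivalent to $x\cG b=a$, and is preserved by the reversal
$(a,b,x)\mapsto(b,a,-x)$. If $x_1,\dots,x_r$ are consecutive edges leading from $a$ to $b$, then
$x_1*\dots*x_r$ satisfies it too.

\medskip
By a \emph{complex} we mean either a regular CW complex or a graph, in which loops and multiple
edges are allowed. An automorphism is a permutation of the oriented cells induced by a
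homeomorphism. The closure of a cell $e$ is $\bar e$, its boundary subcomplex is $\dot e$, and
its boundary chain is $\partial e$. We place the space $C_n(X)$ of cellular $n$-chains in degree
$n-1$, and write $\Ll(X)$ for the complete free Lie algebra on $C_*(X)$. The chains carry the
inner product for which the cells are orthonormal. The \emph{mass} of a $0$-chain is the sum of
its coefficients.

\begin{definition}
A \emph{Lie model} of $X$ is a differential $d$ on $\Ll(X)$ whose linear part is the cellular
boundary, such that the vertices are MC elements, the edges satisfy \eqref{eq:LS}, and
$de\in\Ll(\bar e)$ for every cell $e$. A \emph{point} is an MC element whose linear part has
mass~$1$. The model is \emph{localised} if every cell $e$ of dimension at least $2$ satisfies
\begin{equation}\label{eq:localised}
de=\Phi_e-[\Omega_e,e],
\end{equation}
where $\Omega_e$ is a point of the $1$-skeleton of $\dot e$, and $\Phi_e\in\Ll(\dot e)$ involves
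no vertex.
\end{definition}

This is slightly stronger than the notion of localisation in \cite{GL2}. A graph $\Gamma$ has
only one Lie model, denoted $\fL(\Gamma)$. Since $0$ is always an invariant MC element, the
question of \cite{Tri} is to be understood as a question about points.

\section{Lie model of a graph}\label{sec:graph}

Let $Y$ be a finite connected complex with a Lie model $L=(\Ll(Y),d)$. In this section the main
case is that of a graph, but the general case is needed in the next one. Let $\vb$ be the mean
of the vertices, $\widetilde C_0$ the space of $0$-chains of mass zero, $Z\subset C_1(Y)$ the
space of cycles and $Z^\perp$ its orthogonal complement. Then $C_*(Y)=H\oplus W$, with
\[
H=\Q\vb\oplus Z\oplus C_{\geq2}(Y),\qquad W=\widetilde C_0\oplus Z^\perp .
\]
If $J$ is the closed ideal generated by $W$, we have $L=\Ll(H)\oplus J$. We write
$q\colon L\to\Ll(H)$ for the projection.

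For each vertex $v$, there is a unique $y_v\in Z^\perp$ with $\partial y_v=v-\vb$. Let $\kappa$
be the derivation of degree $1$ that sends $v$ to $y_v$ and kills the other cells. It satisfies
$\kappa^2=0$ and $\kappa(L)\subset J$. The derivation $N=\partial\kappa+\kappa\partial$ vanishes
on $H$ and is the identity on $W$. It multiplies a bracket by the number of its letters from
$W$, so it is invertible on $J$. We set
\[
h=N^{-1}\kappa,\qquad \theta=d\kappa+\kappa d,\qquad
\iota=\sum_{k\geq0}(-h\delta)^k\colon\Ll(H)\to L .
\]
The series converges because $\delta$ increases the length.

\begin{lemma}\label{lem:retract}
\begin{enumerate}[(i)]
\item The ideal $J$ is stable under $d$. The induced differential $\bar d$ on $L/J=\Ll(H)$
satisfies $\bar d\vb=-\frac12[\vb,\vb]$ and $\bar dz=-[\vb,z]$ for $z\in Z$.
\item Every point $\Omega$ of the $1$-skeleton of $Y$ satisfies $q\Omega=\vb$.
\item The map $\iota$ is a cdgl isomorphism from $(\Ll(H),\bar d)$ onto $\ker\theta$, with
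inverse $q$, and $\kappa\iota=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Modulo $J$, all the vertices equal $\vb$. Hence $dv\equiv-\frac12[\vb,\vb]$ for every vertex
$v$ and, by \eqref{eq:LS}, $dx\equiv[x,\vb]$ for every $1$-chain $x$. This gives $dW\subset J$
and the two formulas.

(ii) Write $q\Omega=\vb+w$, with $w\in\Ll(\Q\vb\oplus Z)$ of length at least $2$. Then
$\bar d_{\vb}w+\frac12[w,w]=0$. Suppose that $w\neq0$, and let $w_m$ be its lowest non-zero
component. For degree reasons $w_m=p(\vb)$, where $p$ is a non-zero polynomial in the operators
$\ad_z$, $z\in Z$. By (i), $\bar d_{\vb}w_m=\frac12p([\vb,\vb])$. This element has length $m+1$,
and it is non-zero, as one sees from the words ending in $\vb\vb$ in the tensor algebra. All the
other terms of the equation have length at least $m+2$, a contradiction.

(iii) By (i), $\theta(L)\subset J$. Since $\theta-N=\delta\kappa+\kappa\delta$ increases the
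length, $\theta$ is bijective on $J$. Therefore $L=\ker\theta\oplus J$. As $\theta$ is a
derivation commuting with $d$, its kernel is a sub-cdgl, which $q$ maps isomorphically onto
$L/J$. As $\theta$ commutes with $\kappa$, we have
$\kappa(\ker\theta)\subset\ker\theta\cap J=0$. Finally, if $w'\in\ker\theta$ and $w=qw'$, then
\[
0=\theta w'=N(w'-w)+\kappa\delta w' .
\]
Thus $w'=w-h\delta w'$, that is, $w'=\iota w$.
\end{proof}

For a finite connected graph $\Gamma$ with $m$ vertices, we call \emph{barycentre} the element
\begin{equation}\label{eq:bary}
\Omega_\Gamma=\iota(\vb)=\sum_{k\geq0}(-h\delta)^k\vb
=\vb+\frac1{2m}\sum_v[y_v,v]+\cdots
\end{equation}
We denote by $I=J\cap L_0$ the closed ideal of $\Ll(C_1(\Gamma))$ generated by $Z^\perp$.

\begin{theorem}\label{thm:graph}
Let $\Gamma$ be a finite connected graph.
\begin{enumerate}[(i)]
\item The barycentre is the only point of $\fL(\Gamma)$ killed by $\kappa$. It is invariant
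under $\Aut(\Gamma)$.
\item The map $z\mapsto z\cG\Omega_\Gamma$ is an $\Aut(\Gamma)$-equivariant bijection from $I$
to the set of points. For any $G\subset\Aut(\Gamma)$, it identifies the vector space $I^G$ with
the set of $G$-invariant points.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:retract}, $\Omega_\Gamma$ is a point killed by $\kappa$. If $\Omega$ is
any such point, then $\theta\Omega=-\frac12\kappa[\Omega,\Omega]=0$, so
$\Omega=\iota q\Omega=\iota\vb$. The automorphisms commute with $d$ and $\kappa$, whence the
invariance.

(ii) Fix a point $\Omega$. The formula $z\mapsto\kappa(z\cG\Omega)$ defines a map $I\to I$. Since
$\kappa$ vanishes on $L_0$, \eqref{eq:leading} shows that changing $z$ by an element $u\in I$ of
length at least $m$ changes its image by $-Nu$, modulo length $>m$. As $N$ is bijective on $I$
in each length, there is exactly one $z\in I$ with $\kappa(z\cG\Omega)=0$. By (i), this equation
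is equivalent to $\Omega=(-z)\cG\Omega_\Gamma$. Equivariance follows from the invariance of
$\Omega_\Gamma$.
\end{proof}

In particular, the points are the MC elements that are gauge equivalent to a vertex; compare
\cite{MC}. We can now remove the finiteness and connectedness assumptions.

\begin{corollary}\label{cor:anygroup}
Let $G$ be any group of automorphisms of a complex $X$, preserving a Lie model of $X$. There is a
$G$-invariant point if and only if $G$ stabilises a non-empty finite connected subcomplex.
\end{corollary}

\begin{proof}
The barycentre of the $1$-skeleton of such a subcomplex is invariant. Conversely, let $\Omega$
be an invariant point. The cells with finite orbit form a subcomplex $X_f$. Each $\Omega_m$
involves a finite $G$-stable set of cells, so $\Omega\in\Ll(X_f)$. Write
$[\Omega_1]=\sum t_c\,c$ in $H_0(X_f)$, where $c$ runs over the components. Projecting the
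quadratic part of the MC equation to $\LL(H_0(X_f))$ gives
\[
\sum_ct_c[c,c]=\sum_{c,c'}t_ct_{c'}[c,c'].
\]
Hence $t_c^2=t_c$, and since $\sum t_c=1$, exactly one $t_c$ is non-zero. The corresponding
component is $G$-stable. Inside it, choose a finite connected graph containing the orbit of a
vertex. The union of its translates is finite, connected and $G$-stable.
\end{proof}

So a finite graph has a point fixed by all its automorphisms exactly when one of its components
is stable under all of them. The connected graph $K_{2,\infty}$ has no such point.

\section{Symmetric Lie model of a complex}\label{sec:cells}

Let $e$ be an oriented $n$-cell of a regular CW complex, with $n\geq2$. Suppose that the sphere
$Y=\dot e$ has a localised Lie model, and keep the notation of Section~\ref{sec:graph}. Set
\[
U=Z\oplus C_{\geq2}(Y),\qquad M=\Ll(U)\subset\Ll(H).
\]
By Lemma~\ref{lem:retract}(i) and (ii), the differential $D=\bar d+\ad_{\vb}$ satisfies $Dz=0$
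for $z\in Z$, and $Df=q\Phi_f$ for every cell $f$ of $Y$ of dimension at least~$2$. It therefore
preserves $M$, where we write $D=\partial+\delta'$.

The homology of $(U,\partial)$ is the line spanned by $\partial e$, in degree $n-2$. Hence
$U=\Q\,\partial e\oplus\partial U\oplus U'$, where $U'$ is the orthogonal complement of the
cycles. Let $\kappa'$ be the derivation of $M$ that is inverse to $\partial\colon U'\to\partial U$
on $\partial U$ and vanishes on the two other summands. The derivation
$N'=\partial\kappa'+\kappa'\partial$ kills $\partial e$ and is the identity on
$\partial U\oplus U'$. Since $\LL(\partial e)$ is zero in degree $n-3$, $N'$ is invertible on
$M_{n-3}$. We can thus define
\[
h'=\kappa'N'^{-1}\colon M_{n-3}\to M_{n-2},\qquad
\Psi_e=\sum_{l\geq0}(-h'\delta')^l(\partial e).
\]

\begin{lemma}\label{lem:cycle}
The element $\Psi=\Psi_e$ is a $D$-cycle.
\end{lemma}

\begin{proof}
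As $N'$ commutes with $\partial$, every $\partial$-cycle $r\in M_{n-3}$ satisfies
$\partial h'r=r$. We have $(D\Psi)_1=0$. Suppose that $D\Psi$ vanishes in all lengths less than
$m$, with $m\geq2$. From $D^2=0$, the element $(D\Psi)_m=\partial\Psi_m+(\delta'\Psi)_m$ is a
$\partial$-cycle, hence so is $(\delta'\Psi)_m$. By definition $\Psi_m=-h'(\delta'\Psi)_m$.
Therefore $\partial\Psi_m=-(\delta'\Psi)_m$, and $(D\Psi)_m=0$.
\end{proof}

\begin{theorem}\label{thm:cells}
Every regular CW complex $X$ has a localised Lie model $\fL(X)$, defined by induction on the
dimension of the cells by
\begin{equation}\label{eq:main}
de=\sum_{k,l\geq0}(-h\delta)^k(-h'\delta')^l(\partial e)
-\Bigl[\,\sum_{k\geq0}(-h\delta)^k\vb\,,\,e\Bigr],
\end{equation}
where $\vb$ and the operators are those of $\dot e$. It has the following properties.
\begin{enumerate}[(i)]
\item The base point $\Omega_e$ is the barycentre of the $1$-skeleton of $\dot e$.
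\item Every isomorphism from $X$ onto a subcomplex of $X'$ induces a cdgl morphism
$\fL(X)\to\fL(X')$. In particular, $\Aut(X)$ acts on $\fL(X)$, with $g\Omega_e=\Omega_{ge}$ and
$g\Phi_e=\Phi_{ge}$.
\item The chain map of any simplicial map between simplicial complexes extends to a cdgl
morphism. In particular, the $\fL(\Delta^n)$ form a cosimplicial cdgl with compatible actions of
the groups $\Sigma_{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the model is defined and localised on $\dot e$. Formula \eqref{eq:main} is
\eqref{eq:localised} with $\Omega_e=\iota\vb$ and $\Phi_e=\iota\Psi_e$. The operators $\delta$ and
$h$ restrict to those of the $1$-skeleton, which gives (i). The linear part of $\Phi_e$ is
$\partial e$.

In a localised model, the differential of a cell of positive dimension is a sum of brackets
containing at most one vertex. The derivation $\kappa$ lowers the number of vertices by one, and
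$N$ preserves it. So $h\delta$ preserves the elements that involve no vertex, and $\Phi_e$ is
one of them. By Lemmas~\ref{lem:retract}(iii) and~\ref{lem:cycle},
\[
d_{\Omega_e}\Phi_e=\iota(D\Psi_e)=0 .
\]
Since $\Omega_e$ is an MC element, the Jacobi identity gives $d^2e=d_{\Omega_e}\Phi_e=0$. This
completes the induction.

The right-hand side of \eqref{eq:main} changes sign with the orientation of $e$. It is built
from the boundary operator, the inner product, the mean of the vertices and the differential of
$\dot e$. Property (ii) follows by induction on the dimension.

For (iii), we use the transposition argument of \cite{Sim}. Let $f$ be a simplicial map and $e$
a simplex. If $f$ is injective on $\bar e$, (ii) applies. Otherwise $f_*e=0$, and there is a
transposition $\tau$ of the vertices of $e$ with $f\tau=f$. As $\tau(de)=d(\tau e)=-de$, we get
$f_*(de)=0$.
\end{proof}

For the top cell of $\Delta^n$, the derivations $\kappa$ (for $p=0$) and $\kappa'$ (for
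$1\leq p\leq n-2$) are both given by the cone on the barycentre,
\[
a_{i_0\dots i_p}\longmapsto\frac1{n+1}\sum_ja_{j\,i_0\dots i_p},
\]
and $\kappa'$ vanishes in dimension $n-1$. For the triangle, with $x_i$ going from $v_i$ to
$v_{i+1}$, the formula begins
\[
de=x_1+x_2+x_3+\tfrac16\bigl([x_1,x_2]+[x_2,x_3]+[x_3,x_1]\bigr)
-\tfrac13[v_1+v_2+v_3,e]+\cdots
\]

The next result gives both uniqueness and maps for subdivisions. For the simplices without a
group action, the uniqueness is proved in \cite{Sim}.

\begin{theorem}\label{thm:unique}
Let $X'$ be a regular subdivision of a regular CW complex $X$, and let $G$ be a group acting by
homeomorphisms that permute the cells of both. Let $d'$ be any $G$-invariant Lie model of $X'$.
There is a $G$-equivariant cdgl morphism $\varphi\colon\fL(X)\to(\Ll(X'),d')$ whose linear part is
the subdivision chain map $\sd$, and which sends the model of each closed cell into the model of
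its subdivision.

For $X'=X$, this shows that every $G$-invariant Lie model of $X$ is equivariantly isomorphic to
$\fL(X)$.
\end{theorem}

\begin{proof}
Let $\varphi$ fix the vertices and send each edge to the product of its pieces. Suppose that
$\varphi$ is defined on the $(n-1)$-skeleton, $n\geq2$. Let $e$ be an $n$-cell and $Y$ the
subdivision of $\bar e$. With $\Omega=\varphi(\Omega_e)$, the element
\[
r=\varphi(\Phi_e)-d'_\Omega(\sd\,e)\in\Ll(Y)
\]
is a $d'_\Omega$-cycle of degree $n-2\geq0$ with zero linear part. As $Y$ is a ball, the homology
of $(\LL(C_*(Y)),\partial)$ is the free Lie algebra on one generator of degree $-1$. It vanishes
in non-negative degrees. Solving length by length, we obtain $\rho\in\Ll^{\geq2}(Y)$ with
$d'_\Omega\rho=r$.

The stabiliser of $\bar e$ acts on $\Ll(Y)$ through a finite group. It fixes $\Omega$ and acts on
$r$ by the orientation character of $e$. By averaging, we may assume that it acts on $\rho$ by
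the same character. Set $\varphi(e)=\sd\,e+\rho$. Then $d'_\Omega\varphi(e)=\varphi(\Phi_e)$,
which means $d'\varphi(e)=\varphi(de)$. We do this for one cell in each orbit and extend by
equivariance. If $X'=X$, the linear part of $\varphi$ is the identity, so $\varphi$ is invertible.
\end{proof}

\section{Subdivisions of a polygon}\label{sec:sub}

Let $P_k$ be the $k$-gon, with vertices $v_i$, edges $x_i$ for $i\in\Z/k$, and $2$-cell $e$. An
injection $f\colon\Z/k\to\Z/l$ preserving the cyclic order presents $P_l$ as a subdivision of
$P_k$; for $k=l$ it is a rotation. It induces a morphism between the models of the boundaries,
\[
v_i\mapsto v_{f(i)},\qquad x_i\mapsto x_{f(i)}*\dots*x_{f(i+1)-1},
\]
and these morphisms are compatible with composition. By Theorem~\ref{thm:unique}, each of them
extends to the $2$-cell. The obstruction below is suggested by the Euler class of the category
of cyclically ordered sets \cite{Ig}.

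\begin{proposition}\label{prop:nogo}
For no choice of Lie models of $P_3$, $P_4$ and $P_5$ can all these morphisms be extended to
morphisms $f_*$ of the models of the polygons such that $(gf)_*=g_*f_*$.
\end{proposition}

\begin{proof}
Suppose that they can. In the model of $P_k$, the quadratic part of $de$ is $-[p_k,e]$ plus
brackets of two edges, for some $0$-chain $p_k$. If we identify all the vertices in the
quadratic part of $d^2e=0$, we find that $p_k$ has mass $1$. Comparing linear parts in
$df_*=f_*d$ gives $f_*e=e+[\beta_f,e]+\cdots$, for some $1$-chain $\beta_f$. Write also $f$ for
the linear part of $f_*$. The quadratic terms containing $e$ in $df_*e=f_*de$ and in
$(gf)_*e=g_*f_*e$ give
\begin{equation}\label{eq:cocycle}
\partial\beta_f=p_l-fp_k,\qquad \beta_{gf}=\beta_g+g\beta_f .
\end{equation}
Let $\gamma_k$ be the mean of the $\beta_r$ over the rotations $r$ of $P_k$, so that
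$\beta_r=\gamma_k-r\gamma_k$. Replacing $\beta_f$ by $\beta_f-\gamma_l+f\gamma_k$ and $p_k$ by
$p_k-\partial\gamma_k$ preserves \eqref{eq:cocycle}. We may therefore assume that $\beta_r=0$ for
all rotations. Then $p_k$ is the mean of the vertices, and $\beta_{rfr'}=r\beta_f$.

Any two of the injections $\Z/k\to\Z/(k+1)$ differ by rotations on both sides. So the sum of the
coefficients of $\beta_f$ is a constant $S_k$ for these maps. Moreover, if
$f\colon\Z/3\to\Z/4$ misses $j$, the first equation of \eqref{eq:cocycle} gives
\[
\beta_f=\sum_{s=0}^3\Bigl(\lambda+\frac s{12}\Bigr)x_{j+s},
\]
with $\lambda$ independent of $f$. If $g\colon\Z/4\to\Z/5$ cuts the edge $x_{j+s}$ in two, the
coefficients of $\beta_{gf}$ add up to $S_4+S_3+\lambda+s/12$. Now an injection $\Z/3\to\Z/5$
that missing two adjacent vertices has two factorisations, according to which vertex is inserted
first. One has $s=0$ and the other $s=3$, a contradiction.
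\end{proof}

\section{Points given by a finite formula}\label{sec:finite}

Let $\Gamma$ be a finite connected graph and $L=\fL(\Gamma)$. In this section, we write the
group $(L_0,*)$ multiplicatively, so that $w^t$ stands for $tw$. The edges generate a free
subgroup $F$. Let $R$ be the smallest subgroup that contains $F$ and is closed under roots. Its
elements are the finite expressions in the edges, the product $*$ and rational multiples. A
point is \emph{constructible} if it equals $w\cG v$ for some $w\in R$ and some vertex $v$.

A group is \emph{uniquely divisible}, or a $\Q$-group, if each element has a unique $n$-th root
for every $n\geq1$. Jaikin-Zapirain \cite{JZ} proved that \emph{free $\Q$-groups are residually
torsion-free nilpotent}. A torsion-free nilpotent quotient of a $\Q$-group is divisible, so by
the Malcev correspondence it is a nilpotent rational Lie algebra with the product $*$. Hence
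every such quotient of the free $\Q$-group on the edges factors through its natural map onto
$R$, and this map is injective. We use the result in the following form:
\begin{equation}\label{eq:JZ}
\text{\emph{any homomorphism from $F$ to a $\Q$-group extends uniquely to $R$.}}
\end{equation}

The first lemma iterates the midpoint construction of \cite{GGL} and \cite{Tri}.

\begin{lemma}\label{lem:two}
Let a finite $2$-group $G$ act on a $\Q$-group $A$ and, compatibly, on a non-empty transitive
$A$-set $\mathcal Y$ whose stabilisers are closed under roots. Then $G$ has a fixed element in
$\mathcal Y$.
\end{lemma}

\begin{proof}
Let $\tau\in G$ be a central involution. Choose $y\in\mathcal Y$ and $w\in A$ with $wy=\tau y$.
The element $u=\tau(w)w$ fixes $y$ and satisfies $\tau(u)=wuw^{-1}$. So $w'=wu^{-1/2}$ satisfies
$w'y=\tau y$ and $\tau(w')=w'^{-1}$. It follows that $\tau$ fixes $w'^{1/2}y$.

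Next, suppose that $\tau$ fixes $y$ and $wy$. Then $u=w^{-1}\tau(w)$ fixes $y$ and
$\tau(u)=u^{-1}$. So $wu^{1/2}$ is fixed by $\tau$ and sends $y$ to $wy$. Thus
$\mathcal Y^\tau$ is a non-empty transitive $A^\tau$-set. The hypotheses hold for the action of
$G/\langle\tau\rangle$ on this pair, and we conclude by induction.
\end{proof}

Call a group \emph{tame} if it is countable and torsion-free, and the centraliser of each
non-trivial element is malnormal and isomorphic to $\Z$ or $\Q$. Free groups of finite rank are
tame. In a tame group, distinct centralisers of non-trivial elements meet trivially. The next
lemma is an equivariant version of Baumslag's adjunction of roots \cite{Bau,MR}. We refer to
\cite{Se} for groups acting on trees.

\begin{lemma}\label{lem:roots}
\begin{enumerate}[(i)]
\item Let $\chi\colon E\to G$ be a surjection onto a finite group, with tame kernel $A$. Then
$\chi$ extends to a group $\widehat E\supset E$ on which its kernel $\widehat A$ is tame and
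uniquely divisible, and which has the following property. If $K\subset G$ has no subgroup of
index $2$, two sections $K\to E$ of $\chi$ that are conjugate under $\widehat A$ are conjugate
under $A$.
\item The free product of two tame groups is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $C\cong\Z$ be a centraliser in $A$, and $B$ its normaliser in $E$. By malnormality,
$B\cap A=C$. The group $B$ acts on $Q=C\otimes\Q$ by signs. Let $B'=QB$ be the quotient of
$Q\rtimes B$ that identifies the two copies of $C$, and set $E'=E*_BB'$. Extend $\chi$ by
$\chi(Q)=1$, and let $A'$ be its kernel.

In the Bass--Serre tree, call white the vertices of type $E$ and black those of type $B'$. Their
stabilisers in $A'$ are the $E'$-conjugates of $A$ and of $Q$, so $A'$ is torsion-free. The
edges at the vertex $E$ are the cosets $\varepsilon B$, $\varepsilon\in E$, and their stabilisers
$\varepsilon C\varepsilon^{-1}$ are distinct centralisers in $A$. So no non-trivial element of
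$A'$ fixes two edges at a white vertex. An element $a\neq1$ of $A'$ is therefore of one of three
kinds, and has a \emph{core}, which its centraliser preserves.
\begin{itemize}
\item It fixes exactly one black vertex, its core. Its centraliser is the stabiliser of this
vertex, a conjugate of $Q$.
\item It fixes no edge and one white vertex, its core. Its centraliser is conjugate to a
centraliser in $A$ that is not an $E$-conjugate of $C$.
\item It is hyperbolic, and its core is its axis. The stabiliser of the axis is torsion-free and
acts faithfully on it. So it is infinite cyclic, and is the centraliser of $a$.
\end{itemize}
In each case, the non-trivial elements of the centraliser all have the same core. An element
that conjugates one of them to another preserves this core, and so lies in the centraliser; in
the second case we use malnormality in $A$. Thus $A'$ is tame. The centraliser $C$ has been
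enlarged to $Q$, and the centralisers isomorphic to $\Q$ are unchanged.

Let $\lambda,\lambda'\colon K\to E$ be sections with $\lambda'=a\lambda a^{-1}$, $a\in A'$. Since
$\chi(E)=G$, every white vertex is $uE$ for some $u\in A'$, unique modulo $A$. If $\lambda'(K)$
fixes this vertex, then $u^{-1}\lambda'u$ is a section with values in $E$, well defined up to
conjugation by $A$. Now $\lambda'(K)$ fixes the geodesic from $E$ to $aE$, whose ends give the
classes of $\lambda'$ and $\lambda$. Consider two consecutive white vertices on it. If the first
is $uE$ and is left by the edge $u\varepsilon B$, the second is $uu'E$ with
$u'\in\varepsilon Q\varepsilon^{-1}$. The group $u^{-1}\lambda'(K)u$ lies in
$\varepsilon B\varepsilon^{-1}$, so it acts on $\varepsilon Q\varepsilon^{-1}$ by signs. This
action is trivial because $K$ has no subgroup of index $2$. Hence the two vertices give the same
class, and $\lambda'$ is conjugate to $\lambda$ under $A$.

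All these groups are countable, so we can iterate the construction in such a way that the
centraliser of each non-trivial element eventually becomes $\Q$. Let $\widehat E$ be the union.
It has the required conjugacy property, and $\widehat A$ is tame with all centralisers of
non-trivial elements isomorphic to $\Q$. A root of an element lies in its centraliser, so roots
exist and are unique.

(ii) Use the same argument on the tree of the free product. The edge stabilisers are trivial, so
a non-trivial element either fixes a single vertex or is hyperbolic.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $G$ be a group of automorphisms of a finite connected graph $\Gamma$. There is a
$G$-invariant constructible point if and only if $G$ stabilises a non-empty connected subgraph on
which it acts through a $2$-group.
\end{theorem}

\begin{proof}
If there is such a subgraph, we apply Lemma~\ref{lem:two} to its set of constructible points.
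The stabilisers are closed under roots because the stabiliser of an MC element in $L_0$ is a
vector subspace.

Conversely, suppose that $w\cG v$ is $G$-invariant, with $w\in R$. Let $K$ be the subgroup of $G$
generated by the elements of odd order. It is normal, it has no subgroup of index $2$, and $G/K$
is a $2$-group. We look for a $G$-stable connected subgraph on which $K$ acts trivially.

\smallskip
\emph{Step 1: the stabiliser of $v$.} Let $\pi=\pi_1(\Gamma,v)\subset F$. Choose a spanning tree
$T$, and let $c_x\in\pi$ be the loop determined by an edge $x\notin T$. Then $F=\pi*F_T$, where
$F_T$ is free on the edges of $T$. The $c_x$ fix $v$, and their linear parts form a basis of $Z$.
If $z\in L_0$ fixes $v$, then $d_vz=0$. Its lowest component $z_m$ then satisfies
$Nz_m=\kappa\partial z_m=0$, so $z_m\in\LL(Z)$. By induction on the length, the stabiliser of $v$
in $L_0$ is the closed Lie subalgebra generated by the $c_x$.

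The Lie endomorphism of $L_0$ that kills the edges of $T$ and sends each other edge $x$ to $c_x$
is the identity on this subalgebra. It maps $R$ into the smallest subgroup $R_\pi$ that contains
$\pi$ and is closed under roots. So the stabiliser of $v$ in $R$ is $R_\pi$.

\smallskip
\emph{Step 2: adjoining roots.} Set $E_0=F\rtimes G$, and let $\Pi\subset E_0$ consist of the
pairs $(u,g)$ in which $u$ is an edge path from $v$ to $gv$. This is the group of all lifts of
elements of $G$ to the universal covering tree $\widetilde\Gamma$. It maps onto $G$ with kernel
$\pi$, and it fixes $v\in L$. Lemma~\ref{lem:roots}(i) gives a group $\widehat\Pi\supset\Pi$ with
kernel $\widehat\pi$. Set
\[
E_1=E_0*_\Pi\widehat\Pi .
\]
Since $\Pi$ maps onto $G$, the kernel of $E_1\to G$ is $F*_\pi\widehat\pi=F_T*\widehat\pi$, which
is tame. A second application of the lemma gives $\widehat E\supset E_1$, with uniquely divisible
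kernel $\widehat A$.

By \eqref{eq:JZ}, the inclusion $F\subset\widehat A$ extends to $R$, and the extension is
$G$-equivariant by uniqueness. We obtain a homomorphism $\psi\colon R\rtimes G\to\widehat E$ that
is the identity on $E_0$. As $\widehat\pi$ is divisible and roots in $\widehat A$ are unique,
$\psi(R_\pi)\subset\widehat\pi$. For $g\in G$, the element $w^{-1}gw$ of $R\rtimes G$ fixes $v$.
By Step~1, it belongs to $R_\pi\Pi$. Therefore
\[
\Lambda(g)=\psi(w^{-1}gw)
\]
defines a section $\Lambda\colon G\to\widehat\Pi$, which is conjugate under $\widehat A$ to the
standard section $G\subset E_0$.

\smallskip
\emph{Step 3: return to the graph.} By Lemma~\ref{lem:roots}(i), $\Lambda(K)$ is conjugate in
$E_1$ to $K\subset E_0$. In the tree of the amalgam $E_1$, it thus fixes the vertex $\widehat\Pi$
and a vertex of type $E_0$. So it fixes an edge at $\widehat\Pi$. After conjugating $\Lambda$ by
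an element of $\widehat\pi$, we may assume that $\Lambda(K)\subset\Pi$. This finite group acts on
$\widetilde\Gamma$. It fixes a vertex or stabilises an edge, and it cannot reverse a stabilised
edge since it has no subgroup of index $2$. Let $\widetilde\Gamma_0$ be the non-empty subtree
that it fixes pointwise.

Let $g\in G$. Choose a lift $\tilde g\in\Pi$ and write $\Lambda(g)=a\tilde g$, with
$a\in\widehat\pi$. The section
\[
k\longmapsto\tilde g\,\Lambda(g^{-1}kg)\,\tilde g^{-1}=a^{-1}\Lambda(k)\,a,\qquad k\in K,
\]
takes its values in $\Pi$ and is conjugate to $\Lambda|_K$ under $\widehat\pi$. By
Lemma~\ref{lem:roots}(i), it is conjugate to $\Lambda|_K$ under $\pi$. Hence some lift of $g$ in
$\Pi$ normalises $\Lambda(K)$, and so preserves $\widetilde\Gamma_0$. The image of
$\widetilde\Gamma_0$ in $\Gamma$ is therefore a non-empty connected $G$-stable subgraph on which
$K$ acts trivially.
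\end{proof}

If $G$ acts faithfully and transitively on the vertices, the condition says that $G$ is a
$2$-group. This gives the first two statements below.

\begin{corollary}\label{cor:finite}
\begin{enumerate}[(i)]
\item The circuit with $k\geq3$ vertices has a constructible point invariant under the dihedral
group if and only if $k$ is a power of $2$.
\item The $1$-skeleton of a simplex of dimension at least $2$, or of a cube of dimension at least
$3$, has no constructible point invariant under all its automorphisms.
\item For $n\geq3$, the universal average $\mu_n(x_1,\dots,x_n)$ of \cite{LSi} is not a finite
expression in the $x_i$, the product $*$ and rational multiples.
\end{enumerate}
\end{corollary}

\begin{proof}
For (iii), take two vertices $a,b$ joined by edges $x_1,\dots,x_n$. By \cite{LSi}, the series
$\mu_n$ is symmetric, changes sign when all the $x_i$ do, and satisfies $\mu_n\cG b=a$. So the
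point $(\frac12\mu_n)\cG b$ is invariant under $\Sigma_n\times\Sigma_2$. This group is not a
$2$-group, it acts faithfully, and it stabilises no proper non-empty connected subgraph. By
Theorem~\ref{thm:finite}, $\mu_n\notin R$.
\end{proof}

\noindent{\bf Problem.}
Theorem~\ref{thm:finite} concerns expressions in the product $*$ and rational multiples only.
Can a $\Sigma_3$-invariant point of the triangle be reached from a vertex by a finite expression
if sums and Lie brackets are also allowed?

\end{document}
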